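\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\title[Perfect powers among the Markov numbers]{Perfect powers and polynomial values\\ among the Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative structure of the Markov numbers, the entries of the positive integer solutions of $x^2+y^2+z^2=3xyz$. Using Vojta's height inequality, of which a proof has recently been announced, we show that only finitely many Markov numbers are perfect powers, and indeed that only finitely many are powerful. We also show that a monic integer polynomial of degree at least $2$ represents only finitely many Markov numbers, and that the distance from a Markov number to the nearest perfect power tends to infinity.
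\end{abstract}

\keywords{Markov number, perfect power, powerful number, Vojta's inequality}
\subjclass[2020]{11D25, 11D61, 11J06, 11J97}

\maketitle

\section{Introduction}

This paper concerns the Markov numbers, for whose history and basic theory we refer to Aigner's book~\cite{Aigner}. A \emph{Markov triple} is a solution in positive integers of
$$x^2+y^2+z^2=3xyz\,,$$
and a \emph{Markov number} is an entry of such a triple. The sequence of Markov numbers $1,2,5,13,29,34,89,169,194,\dots$ contains the squares $1$ and $169$, and no other perfect power seems to be known in it. Our goal is to decide whether it contains infinitely many perfect powers. To our knowledge this was open even for squares.

The Fibonacci and Pell numbers of odd index are Markov numbers. The perfect powers in these two sequences were determined by Bugeaud, Mignotte and Siksek~\cite{BMS}, and by Peth\H{o}~\cite{Petho} and Cohn~\cite{Cohn}, respectively. For a single binary recurrence there are also general finiteness theorems for perfect powers (Shorey and Stewart~\cite{SS}), for polynomial values (Nemes and Peth\H{o}~\cite{NP}) and, given the $abc$ inequality, for powerful terms (Ribenboim and Walsh~\cite{RW}). However, such a sequence has $O(\log B)$ terms up to $B$, while by Zagier's work~\cite{Zagier} the number of Markov triples up to $B$ has order $(\log B)^2$. Concerning all Markov numbers at once, Corvaja and Zannier~\cite{CZ2} proved a theorem on the greatest prime factor of a product of two entries of a triple, and Bourgain, Gamburd and Sarnak~\cite{BGS} proved that almost all Markov numbers are composite.

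Let $s(m)$ be the product of the primes that divide $m$ exactly once, so that $m$ is powerful if and only if $s(m)=1$. By Theorem~\ref{thm:powerful} there is a constant $\delta>0$ such that
$$s(m)>m^{\delta}$$
for all but finitely many Markov numbers $m$. In particular, \emph{only finitely many Markov numbers are perfect powers.}

We then replace powers by the values at the integers of a polynomial $f\in\Q[T]$ of degree $e\geq 2$, whose leading coefficient $f_0$ is a $3$-adic unit. Let $\cD_e$ be the Dickson polynomial, defined by $\cD_e(u+v,uv)=u^e+v^e$. By Theorem~\ref{thm:poly}, if $f$ represents infinitely many Markov numbers, then $e$ is odd and
\begin{equation}\label{eq:Dickson}
f(T)=f_0\,\cD_e(T+\eta,\rho)\,,\qquad f_0^2\rho^e=\frac{\xi^2}{9\xi^2-4}\,,
\end{equation}
where $\eta,\rho\in\Q$ and $\xi$ is a Markov number. Such exceptions do occur, but none of them is a monic polynomial with integer coefficients. We deduce that the distance from a Markov number to the nearest perfect power tends to infinity, see Corollary~\ref{cor:distance}.

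These theorems rest on Vojta's height inequality with truncated counting function, which we need for rational points on curves and surfaces over $\Q$ (Theorem~\ref{thm:Vojta}). It was conjectured by Vojta~\cite{Vojta}, and a proof has been announced by OpenAI~\cite{OpenAI}. That work is a very recent preprint which we have not checked, so the reader may prefer to regard Theorem~\ref{thm:Vojta} as a hypothesis. We obtain no explicit bound for the exceptions, and we do not prove that $1$ and $169$ are the only ones.

Vojta's inequality says nothing about an unspecified finite set of curves on the Markov surface. Infinitely many curves on this surface carry infinitely many Markov triples, and the examples of Section~\ref{sec:examples} show that they can produce real exceptions. So we must control all such curves, whatever their degree. This is done, without Vojta's inequality, in Section~\ref{sec:branches}, where the obstruction turns out to lie at the prime $3$.

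\section{The Fibonacci and Pell numbers}\label{sec:examples}

We begin with some classical identities that limit what can be proved. Write $F_n$ and $P_n$ for the Fibonacci and Pell numbers, and recall that $(1,F_{2n-1},F_{2n+1})$ and $(2,P_{2n-1},P_{2n+1})$ are Markov triples for all $n\geq 1$.

\begin{prop}\label{prop:examples}
For every odd $e\geq 3$, each of the polynomials
$$5^{(e-1)/2}\,\cD_e(T,1/5)\,,\qquad 8^{(e-1)/2}\,\cD_e(T,1/8)\,,\qquad 3T^2+2$$
represents infinitely many Markov numbers.
\end{prop}

\begin{proof}
Let $\theta=(1+\sqrt5)/2$. For odd $n$ we have $F_n=(\theta^n+\theta^{-n})/\sqrt5$, so the first polynomial maps $F_n$ to $F_{en}$. In the same way, with $1+\sqrt2$ and $\sqrt8$ in place of $\theta$ and $\sqrt5$, the second maps $P_n$ to $P_{en}$. Finally, if $(a,b,c)$ is a Markov triple then so is $(3bc-a,b,c)$. Hence $3F_{2n-1}F_{2n+1}-1=3F_{2n}^2+2$ is a Markov number.
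\end{proof}

\begin{example}
The first two polynomials have the form~\eqref{eq:Dickson}, with $\xi=1$ and $\xi=2$. The third shows that the condition at $3$ in Theorem~\ref{thm:poly} cannot be dropped. It also shows that $m-2$ is powerful for infinitely many Markov numbers $m$, because $3\mid F_{4n}$. The monic polynomial $T^3-\frac32T$ maps $2P_n$ to $P_{3n}$ for odd $n$, so the integrality of the coefficients matters in Corollary~\ref{cor:monic}.
\end{example}

\section{Setup}

\subsection{Notation}
Let $S\subset\mathbb A^3$ be the surface $x^2+y^2+z^2=3xyz$. Its only singular point is the origin. Let $\Gamma$ be the group of automorphisms of $\mathbb A^3$ generated by the permutations of the coordinates and by the Vieta move $z\mapsto 3xy-z$. It preserves $S$. By Markov's theorem (see~\cite{Aigner}) the Markov triples form the $\Gamma$-orbit of $(1,1,1)$, and every Markov number is the largest entry of some Markov triple. It follows that the three entries of a triple have no common factor. The equation modulo $3$ then shows that no Markov number is divisible by $3$.

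We also use the coordinates $(X,Y,Z)=(3x,3y,3z)$. In these coordinates $S$ has the equation $X^2+Y^2+Z^2=XYZ$ and the Vieta move is $Z\mapsto XY-Z$. So every element of $\Gamma$ is given by polynomials in $\Z[X,Y,Z]$ without constant term.

For a non-zero integer $n$, we write $\rad(n)$ for the product of the primes dividing $n$.

\subsection{Two Diophantine theorems}
Let $M$ be a smooth projective variety over $\Q$, let $D$ be an effective divisor on $M$, and fix a projective model of both over $\Z$. For $P\in M(\Q)$ outside $D$, let $n_p(D,P)$ be the intersection multiplicity of $P$ and $D$ at the prime $p$, and put
$$N(D,P)=\sum_p n_p(D,P)\log p\,,\qquad N^{(1)}(D,P)=\sum_p\min\{1,n_p(D,P)\}\log p\,.$$
A change of model alters these functions by $O(1)$. We write $h_D$ for a logarithmic Weil height attached to $D$, so that $N(D,P)\leq h_D(P)+O(1)$, and $K_M$ for a canonical divisor.

The following is the case of rational points of~\cite[Conjecture~2.3]{Vojta}. It is contained in~\cite[Theorem~A]{OpenAI}, which we cite through its restatement in~\cite[Theorem~2.2]{Conductor}.

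\begin{theorem}[Vojta's inequality]\label{thm:Vojta}
Suppose that $D$ is reduced with normal crossings. Let $\cL$ be a big line bundle on $M$ and let $\varepsilon>0$. Then for all $P\in M(\Q)$ outside a proper Zariski closed subset we have
$$h_{K_M+D}(P)\leq N^{(1)}(D,P)+\varepsilon\, h_{\cL}(P)+O(1)\,.$$
\end{theorem}

We also need a classical result, for which see~\cite[Section~7.3]{BG}.

\begin{theorem}[Siegel]\label{thm:Siegel}
A geometrically irreducible affine curve over a number field that has infinitely many integral points over that field has genus $0$ and at most two places at infinity.
\end{theorem}

\subsection{Conics on the Markov surface}
Fix a Markov number $\xi$, and let $C_\xi$ be the curve $x=\xi$ on $S$. Define $\lambda>1$ and $\nu$ by
$$\lambda+\lambda^{-1}=3\xi\,,\qquad \nu=\frac{\xi^2}{9\xi^2-4}\,.$$
The integer $(\lambda-\lambda^{-1})^2=9\xi^2-4$ is prime to $3$ and lies strictly between $(3\xi-1)^2$ and $(3\xi)^2$. So $\Q(\lambda)$ is a real quadratic field in which $3$ is unramified, and $\lambda$ is a unit of norm $1$. Moreover, $\nu$ is a $3$-adic unit, it is not a square in $\Q$, and $1/9<\nu<1$.

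We introduce coordinates $U,V$ on the plane $x=\xi$ by
\begin{equation}\label{eq:param}
(X,Y,Z)=\bigl(\lambda+\lambda^{-1},\ U+V,\ \lambda U+\lambda^{-1}V\bigr)\,.
\end{equation}
Then $X^2+Y^2+Z^2-XYZ=X^2-(X^2-4)UV$, so $C_\xi$ is the hyperbola $UV=9\nu$.

\begin{rem}\label{rem:U}
At a Markov triple $(\xi,b,c)$ we have
$$U=\frac{3(c-\lambda^{-1}b)}{\lambda-\lambda^{-1}}\,,$$
and $V$ is the conjugate of $U$ over $\Q$. The algebraic integer $c-\lambda^{-1}b$ has norm $-\xi^2$, so $U$ lies in one of finitely many cosets of the unit group of $\Q(\lambda)$. If $\mathfrak p$ is a prime of $\Q(\lambda)$ above $3$, then $U/3$ and $V/3$ are integral at $\mathfrak p$ and their product $\nu$ is a unit at $\mathfrak p$. Hence $\ord_{\mathfrak p}U=1$.
\end{rem}

\begin{definition}
A \emph{branch} is a curve $gC_\xi$, where $g\in\Gamma$ and $\xi$ is a Markov number.
\end{definition}

\section{Branches}\label{sec:branches}

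\emph{Nothing in this section uses Vojta's inequality.} We first apply Markov's descent to functions on a curve. For integral points on curves in much more general character varieties, see the work of Whang~\cite{Whang}.

\begin{prop}\label{prop:curves}
An irreducible curve $C\subset S$ that contains infinitely many Markov triples is a branch.
\end{prop}

\begin{proof}
By compactness, some sequence $Q_n$ of distinct Markov triples on $C$ converges to a point $Q$ of the smooth projective model of $C$ over $\mathbb C$. For a non-zero function $\varphi$ on $C$ put $d(\varphi)=-\ord_Q\varphi$. If $\varphi$ and $\varphi'$ are positive at every $Q_n$, then $d(\varphi+\varphi')=\max\{d(\varphi),d(\varphi')\}$.

For $g\in\Gamma$, the three coordinates of $g$ are at least $1$ at every $Q_n$, so they satisfy $d\geq0$. Choose $g$ such that the sum of these three integers is minimal. Replacing $C$ by $gC$ and permuting the coordinates, we may assume that $g$ is the identity and that $d(x)\leq d(y)\leq d(z)$. Put $z'=3xy-z$. By minimality $d(z')\geq d(z)\geq d(y)$, while $zz'=x^2+y^2$ gives $d(z)+d(z')=2d(y)$. Hence $d(z)=d(z')=d(y)$, and now $z+z'=3xy$ gives $d(x)=0$.

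So the positive integers $x(Q_n)$ are bounded, and infinitely many of them equal the same Markov number $\xi$. Thus $C\subseteq C_\xi$, and equality holds because $C_\xi$ is irreducible.
\end{proof}

Next we describe the coordinates along a branch. Formulas of this kind for the top terms of trace polynomials go back to Keen and Series~\cite{KS}.

\begin{prop}\label{prop:top}
Regard the right-hand side of~\eqref{eq:param} as a triple of elements of $\Z[\lambda^{\pm1}][U,V]$, where $\lambda,U,V$ are indeterminates. Let $\Phi$ be an entry of its image under some $g\in\Gamma$, and suppose that $\Phi\neq\lambda+\lambda^{-1}$. Then there are integers $q\geq1$ and $j$ with the following properties.
\begin{enumerate}
\item[(i)] The polynomial $\Phi$ has total degree $q$ in $U,V$, and all its monomials have degree congruent to $q$ modulo $2$. The coefficients of $U^q$ and $V^q$ are $\lambda^j$ and $\lambda^{-j}$.
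\item[(ii)] Let $\lambda$ and $\nu$ take the values attached to a Markov number. Then the Laurent polynomial $\Phi(U,9\nu/U)$ has highest term $\lambda^jU^q$ and lowest term $\lambda^{-j}(9\nu)^qU^{-q}$, and its coefficient of $U^{q-2}$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
We disregard the order of the entries of a triple. Put $X=\lambda+\lambda^{-1}$ and $Y_n=\lambda^nU+\lambda^{-n}V$ for $n\in\Z$, so that the given triple is $(X,Y_0,Y_1)$. Since $XY_n=Y_{n-1}+Y_{n+1}$, two of the three Vieta moves take $(X,Y_n,Y_{n+1})$ to a triple of the same shape. The third gives
\begin{equation}\label{eq:start}
(Y_n,\ Y_{n+1},\ Y_nY_{n+1}-X)\,,
\end{equation}
whose entries satisfy (i) with $(q,j)$ equal to $(1,n)$, $(1,n+1)$ and $(2,2n+1)$.

Suppose that $\Phi_1,\Phi_2,\Phi_3$ satisfy (i) with $(q_3,j_3)=(q_1+q_2,j_1+j_2)$. Call the two moves that replace $\Phi_1$ or $\Phi_2$ \emph{forward} moves. By symmetry it suffices to consider the first, which gives $(\Phi_2,\Phi_3,\Phi_4)$ with $\Phi_4=\Phi_2\Phi_3-\Phi_1$. Then $\Phi_4$ satisfies (i) with
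$$(q_4,j_4)=(q_2+q_3,\ j_2+j_3)=(q_1+2q_2,\ j_1+2j_2)\,,$$
so the new triple is of the same kind. Consider the set formed by the triples $(X,Y_n,Y_{n+1})$, the triples~\eqref{eq:start}, and all triples obtained from the latter by forward moves. This set is closed under all three moves, because the move that replaces the newest entry leads back to the previous triple. This proves (i).

The assertion in (ii) on the extreme terms follows from (i). Write
$$\Phi(U,9\nu/U)=\lambda^jU^q\,(1+\kappa U^{-2}+\cdots)\,.$$
For $Y_n$ we have $\kappa=9\nu\lambda^{-2n}>\lambda^{-2n}$. The constant term of $Y_nY_{n+1}-X$ becomes $(9\nu-1)X$, which is positive. For a forward move we have $\kappa_4=\kappa_2+\kappa_3$ if $q_2\geq2$. If $q_2=1$, then $\Phi_2=Y_{j_2}$ and
$$\kappa_4=\kappa_2+\kappa_3-\lambda^{-2j_2}>\kappa_3\,.$$
So $\kappa>0$ in all cases, by induction.
\end{proof}

In the rest of this section, $C=gC_\xi$ is a branch on which $z$ is not constant. We let $\Phi$ be the third entry of the image of~\eqref{eq:param} under $g$, and take $q$ and $j$ from Proposition~\ref{prop:top}. Identifying $C$ with $C_\xi$ by means of $g$, we have
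\begin{equation}\label{eq:z}
z|_C=\tfrac13\,\Phi(U,9\nu/U)\,.
\end{equation}

\begin{prop}\label{prop:simple}
The function $z$ has a simple zero on $C(\overline\Q)$.
\end{prop}

\begin{proof}
The curve $C$ is cut out on $S$ by $\Psi=3\xi$, where $\Psi\in\Z[X,Y,Z]$ is the first coordinate of $g^{-1}$. The surface contains the line $\Lambda$ given by $(X,Y,Z)=(T,iT,0)$, where $i^2=-1$. Put
$$R(T)=\Psi(T,iT,0)\in\Z[i][T]\,,$$
and note that $R(0)=0$.

We claim that $R$ is not zero modulo $3$. Suppose that it is, and work on the surface $X^2+Y^2+Z^2=XYZ$ over $\overline{\mathbb F}_3$, of which $g$ is an automorphism. The curve $g^{-1}\Lambda$ lies in the locus $X=0$, so it is one of the two lines $(0,U,\pm iU)$. Hence $Z\circ g$ vanishes on one of these lines. But the two lines are obtained from~\eqref{eq:param} by setting $\lambda=\pm i$ and $V=0$. By Proposition~\ref{prop:top}(i), the restriction of $Z\circ g$ to either of them has leading term $(\pm i)^jU^q\neq0$. This proves the claim.

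The ring $\Z_3[i]$ is a discrete valuation ring with uniformiser $3$. Over it, the polynomial $R(T)-3\xi$ is primitive, and its constant term has valuation exactly $1$ because $3\nmid\xi$. By Gauss's lemma it is a product of non-constant irreducible polynomials in $\Z_3[i][T]$. Exactly one of these factors, counted with multiplicity, has a constant term divisible by $3$. So this factor is not repeated, and $R(T)-3\xi$ has a simple root $T_0\in\overline\Q$. Clearly $T_0\neq0$.

Let $\mathcal O$ be the local ring of $S_{\overline\Q}$ at $(T_0,iT_0,0)$. The quotient $\mathcal O/(Z)$ is a local ring of the curve $X^2+Y^2=0$ away from the origin, so it is the local ring of $\Lambda$ at $T_0$. In it, $\Psi-3\xi$ is a uniformiser. Thus $Z$ and $\Psi-3\xi$ generate the maximal ideal of $\mathcal O$, which means that $Z$ is a uniformiser of $C$ at this point.
\end{proof}

The next proof starts from the principle that polynomial values in a power sum come from an identity, as in the work of Nemes and Peth\H{o}~\cite{NP} and of Corvaja and Zannier~\cite{CZ1}.

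\begin{prop}\label{prop:values}
Let $f\in\Q[T]$ have degree $e\geq2$, and suppose that its leading coefficient $f_0$ is a $3$-adic unit. If $C$ contains infinitely many Markov triples $(a,b,c)$ with $c\in f(\Z)$, then $e$ is odd and $f$ has the form~\eqref{eq:Dickson}.
\end{prop}

\begin{proof}
By Remark~\ref{rem:U} and Dirichlet's unit theorem, infinitely many of the given triples have $U=U_0t^e$, where $U_0$ is the value of $U$ at one of them and $t$ is a unit of $\Q(\lambda)$. Put
$$\psi(T)=\tfrac13\,\Phi\bigl(U_0T,\,9\nu/(U_0T)\bigr)=A\,T^q+\dots+A'\,T^{-q}\,.$$
Here $A=\lambda^jU_0^q/3$, and $A'$ is its conjugate. For a prime $\mathfrak p$ above $3$ we have
\begin{equation}\label{eq:A}
\ord_{\mathfrak p}A=q-1\,,\qquad AA'=3^{2q-2}\nu^q\,.
\end{equation}

By~\eqref{eq:z}, the affine curve $f(w)=\psi(t^e)$, with coordinates $t,t^{-1},w$, has infinitely many integral points over $\Q(\lambda)$. Choose a geometrically irreducible component that contains infinitely many of them. It is defined over $\Q(\lambda)$, and $t$ is not constant on it. The zeros and poles of $t$ are places at infinity, so by Theorem~\ref{thm:Siegel} there is only one place above $t=\infty$. On the other hand, $\psi(t^e)$ has a pole of order divisible by $e$ at $t=\infty$, so all $e$ solutions $w$ of our equation lie in $\overline\Q((1/t))$. Hence that place is unramified, and $t$ has degree $1$ on the component. We obtain an identity
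\begin{equation}\label{eq:identity}
f(W(t))=\psi(t^e)
\end{equation}
with $W\in\Q(\lambda)(t)$. Comparing poles, we see that $W=\alpha t^q+\dots+\beta t^{-q}$ is a Laurent polynomial, with $f_0\alpha^e=A$ and $f_0\beta^e=A'$.

Since $f_0$ is a unit at $\mathfrak p$, the first equality in~\eqref{eq:A} gives
\begin{equation}\label{eq:cong}
q\equiv1\pmod e\,.
\end{equation}
If $e$ were even, then $q$ would be odd, and the norm $AA'$ of $f_0\alpha^e$ would be a square in $\Q$. By~\eqref{eq:A} the number $\nu$ would be a square, which is false. So $e$ is odd and $e\geq3$.

Write $f(T)=\tilde f(T+\eta)$, where $\eta\in\Q$ and $\tilde f$ has no term of degree $e-1$, and put $\tilde W=W+\eta=\sum_n w_nt^n$. We have $\tilde f=f_0H^e$ for a formal series $H(T)=T+O(1/T)$. Let $\zeta$ be a primitive $e$-th root of unity. By~\eqref{eq:identity}, the elements $H(\tilde W(\zeta t))$ and $H(\tilde W(t))$ of $\overline\Q((1/t))$ have the same $e$-th power. Their ratio is therefore constant, and the leading terms show that it is $\zeta^q$. Thus
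$$\tilde W(\zeta t)-\zeta^q\,\tilde W(t)=O(t^{-q})\qquad\text{at }t=\infty\,,$$
that is, $w_n(\zeta^n-\zeta^q)=0$ for $n>-q$. The same argument at $t=0$ gives $w_n(\zeta^n-\zeta^{-q})=0$ for $n<q$. We have $\zeta^q\neq\zeta^{-q}$ by~\eqref{eq:cong}, so
$$\tilde W(t)=\alpha t^q+\beta t^{-q}\,.$$

It follows that $\psi(t^e)$ is a Laurent polynomial in $t^q$. As $e$ and $q$ are coprime, only the exponents $q$, $0$ and $-q$ can occur in $\psi$. But the exponent $q-2$ occurs, by Proposition~\ref{prop:top}(ii). So $q\leq2$, and~\eqref{eq:cong} forces $q=1$. Then $\psi(T)=AT+A'T^{-1}$ by Proposition~\ref{prop:top}(i), and~\eqref{eq:identity} reads
$$\tilde f(\alpha t+\beta t^{-1})=f_0\,(\alpha^et^e+\beta^et^{-e})\,.$$
This says that $\tilde f(T)=f_0\,\cD_e(T,\rho)$ with $\rho=\alpha\beta$. The coefficient of $T^{e-2}$ in $\tilde f$ is $-ef_0\rho$, so $\rho\in\Q$. Finally, $f_0^2\rho^e=AA'=\nu$.
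\end{proof}

\section{Finiteness theorems for Markov numbers}

From now on we use Theorem~\ref{thm:Vojta}. If $G\in\Z[T]$ has degree $d$ and no repeated root, then the $abc$ inequality gives $\rad(G(n))\gg|n|^{d-1-\varepsilon}$ for all large integers $n$, see Granville~\cite{Granville}. For Markov numbers we gain one in the exponent, away from finitely many branches.

\begin{theorem}\label{thm:radical}
Let $G\in\Z[T]$ have degree $d\geq1$ and no repeated root, and let $\varepsilon>0$. There is a finite set of branches such that all but finitely many Markov triples $(a,b,c)$ outside these branches, with $a\leq b\leq c$, satisfy
$$\rad(G(c))>c^{\,d-\varepsilon}\,.$$
\end{theorem}

\begin{proof}
Let $S^\circ$ be $S$ with the origin removed, and let $E$ be the divisor $G(z)=0$ on $S^\circ$. The fibre $z=r$ of $S$ is the plane curve $x^2-3rxy+y^2+r^2=0$. At a singular point of this curve the quadratic form $x^2-3rxy+y^2$ vanishes, by Euler's identity. This forces $r=0$ and then $x=y=0$. So $E$ is smooth and reduced.

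By resolution of singularities, $S^\circ$ is a dense open subset of a smooth projective surface $M$ over $\Q$ with the following properties. The inclusion $S^\circ\subset\PP^3$ extends to a morphism on $M$, the complement $D_\infty=M\setminus S^\circ$ is a divisor, and $D=D_\infty+\overline E$ has normal crossings. The pull-back $\cL$ of $\mathcal O_{\PP^3}(1)$ is big. For a Markov triple $P=(a,b,c)$ with $a\leq b\leq c$ we have $h_\cL(P)=\log c+O(1)$. We may assume that $G(c)\neq0$.

The residue form
$$\omega=\frac{dx\wedge dy}{2z-3xy}$$
is regular and nowhere zero on $S^\circ$. With $u=x/z$ and $v=y/z$ we have $z=(u^2+v^2+1)/(3uv)$ on $S$, and
$$\omega=-\frac13\,\frac{du}u\wedge\frac{dv}v\,.$$
So $\omega$ has at most a simple pole along every prime divisor of $M$, and it is a global section of $\mathcal O(K_M+D)$. The rational section $\sigma=\omega/G(z)$ generates this line bundle over $S^\circ$. Choose metrics $\|\cdot\|_p$ on the bundle from an integral model, and a continuous metric $\|\cdot\|_\infty$. Then
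$$h_{K_M+D}(P)=-\sum_{p\leq\infty}\log\|\sigma(P)\|_p+O(1)\,.$$

Since $\gcd(a,b,c)=1$, the point $P$ does not reduce to the origin modulo any prime. So for all $p$ outside a finite set, which does not depend on $P$, we have $\|\sigma(P)\|_p=1$ and $n_p(D,P)=\ord_pG(c)$. For each of the remaining primes, $\log\|\sigma\|_p$ is bounded on the compact subset of $S^\circ(\Q_p)$ formed by the primitive solutions in $\Z_p$. Finally, $\|\omega\|_\infty$ is bounded on $M(\mathbb C)$, so $\|\sigma(P)\|_\infty\ll|G(c)|^{-1}$. We conclude that
$$h_{K_M+D}(P)\geq d\log c-O(1)\,,\qquad N^{(1)}(D,P)\leq\log\rad(G(c))+O(1)\,.$$

Theorem~\ref{thm:Vojta}, applied with $\varepsilon/2$, now gives the required inequality when $c$ is large and $P$ lies outside a finite union of irreducible curves. By Proposition~\ref{prop:curves}, each of these curves is a branch or contains only finitely many Markov triples.
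\end{proof}

Let $C$ be a branch on which $z$ is not constant. Its smooth completion is a conic with a rational point, which we identify with $\PP^1$ over $\Q$. Let $h$ be the usual height on $\PP^1$. By~\eqref{eq:z}, the function $z$ has a pole of order $q$ at each of the two points at infinity and no other pole. So for the Markov triples $P=(a,b,c)$ on $C$ we have
\begin{equation}\label{eq:height}
\log c=2q\,h(P)+O(1)\,.
\end{equation}

\begin{prop}\label{prop:conic}
Let $\Delta$ be a reduced effective divisor of degree $r\geq1$ on $C$, defined over $\Q$. Then all but finitely many Markov triples $P$ on $C$ satisfy
$$N^{(1)}(\Delta,P)\geq\bigl(r-\tfrac14\bigr)\,h(P)-O(1)\,.$$
\end{prop}

\begin{proof}
Let $\Delta_\infty$ be the sum of the two points at infinity. These are poles of $z$, and $z(P)$ is an integer, so $N^{(1)}(\Delta_\infty,P)=O(1)$. The divisor $K_{\PP^1}+\Delta+\Delta_\infty$ has degree $r$, and we apply Theorem~\ref{thm:Vojta} with $D=\Delta+\Delta_\infty$, $\cL=\mathcal O(1)$ and $\varepsilon=1/4$.
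\end{proof}

Recall that $s(m)$ is the product of the primes $p$ with $\ord_pm=1$.

\begin{theorem}\label{thm:powerful}
There is a constant $\delta>0$ such that $s(m)>m^\delta$ for all but finitely many Markov numbers $m$. In particular, only finitely many Markov numbers are powerful, and only finitely many are perfect powers.
\end{theorem}

\begin{proof}
It suffices to bound $s(c)$ for the Markov triples $P=(a,b,c)$ with $a\leq b\leq c$. We apply Theorem~\ref{thm:radical} with $G=T$ and $\varepsilon=1/4$. If $\rad(c)>c^{3/4}$, then $s(c)>c^{1/2}$, because $\rad(c)^2\leq c\,s(c)$. So we are left with finitely many branches, which we treat one at a time. A branch on which $z$ is constant accounts for only one value of $c$.

Let $C$ be any other branch, and let $\Delta$ be the sum of the simple zeros of $z$ on $C$. This divisor is defined over $\Q$, and by Proposition~\ref{prop:simple} its degree $r$ is positive. For all $p$ outside a finite set depending only on $C$, if $n_p(\Delta,P)>0$ then $n_p(\Delta,P)=\ord_pc$. Therefore
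$$2N^{(1)}(\Delta,P)\leq N(\Delta,P)+\log s(c)+O(1)\leq r\,h(P)+\log s(c)+O(1)\,.$$
By Proposition~\ref{prop:conic} and~\eqref{eq:height} we get
$$\log s(c)\geq\bigl(r-\tfrac12\bigr)\,h(P)-O(1)\geq\frac{\log c}{4q}-O(1)\,.$$
So we may take any positive $\delta\leq1/2$ that is smaller than $1/(4q)$ for each of the finitely many branches.
\end{proof}

\begin{theorem}\label{thm:poly}
Let $f\in\Q[T]$ have degree $e\geq2$, and suppose that its leading coefficient is a $3$-adic unit. If $f(\Z)$ contains infinitely many Markov numbers, then $e$ is odd and $f$ has the form~\eqref{eq:Dickson}.
\end{theorem}

\begin{proof}
Let $G\in\Z[T]$ be a polynomial without repeated roots whose roots are the critical values of $f$, and let $d\geq1$ be its degree. The polynomial $G\circ f$ has a repeated root, so its square-free part has degree at most $de-1$. For a large Markov number $c=f(w)$ with $w\in\Z$ we deduce that
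$$\rad(G(c))\ll|w|^{de-1}\ll c^{\,d-1/e}\,.$$
By Theorem~\ref{thm:radical} with $\varepsilon=1/(2e)$, infinitely many of these Markov numbers are values of $z$ at Markov triples on a single branch. Then $z$ is not constant on that branch, and Proposition~\ref{prop:values} applies.
\end{proof}

For example, only finitely many Markov numbers are triangular.

\begin{cor}\label{cor:monic}
A monic polynomial $f\in\Z[T]$ of degree at least $2$ represents only finitely many Markov numbers.
\end{cor}

\begin{proof}
Otherwise $f(T)=\cD_e(T+\eta,\rho)$, where $e\geq3$ is odd and $\rho^e=\nu$ for some Markov number $\xi$. The rational number $-\eta$ is a root of $f$, so it is an integer, and $\cD_e(T,\rho)\in\Z[T]$. The coefficient of $T$ in this polynomial is $\pm e\rho^{(e-1)/2}$. So the denominator $n$ of $\rho$ satisfies $n^{(e-1)/2}\mid e$, and in particular it is odd. Since $\nu$ is a $3$-adic unit with $0<\nu<1$, we also have $3\nmid n$ and $n>1$. Hence $e\geq5^{(e-1)/2}$, which is false for every $e\geq3$.
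\end{proof}

Proposition~\ref{prop:conic} also bounds the exponent of a shifted power along a branch, so in our last statement the exponent is allowed to vary.

\begin{cor}\label{cor:distance}
For every integer $k$, only finitely many Markov numbers have the form $w^e+k$ with integers $w\geq1$ and $e\geq2$. In other words, the distance from a Markov number $m$ to the nearest perfect power tends to infinity with $m$.
\end{cor}

\begin{proof}
Suppose that there are infinitely many such Markov numbers $c$. They satisfy $\rad(c-k)\leq(c-k)^{1/2}$. By Theorem~\ref{thm:radical} with $G=T-k$ and $\varepsilon=1/4$, infinitely many of them are values of $z$ at Markov triples $P$ on a single branch $C$. Let $\Delta$ be the reduced divisor of zeros of $z-k$ on $C$. It is not zero, because both points at infinity are poles of $z-k$. Proposition~\ref{prop:conic} and~\eqref{eq:height} give
$$\log w\geq N^{(1)}(\Delta,P)-O(1)\geq\tfrac34\,h(P)-O(1)\,,\qquad e\log w\leq2q\,h(P)+O(1)\,.$$
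So $e\leq3q$ when $h(P)$ is large, and some exponent $e$ occurs infinitely often. This contradicts Corollary~\ref{cor:monic} for the polynomial $T^e+k$.
\end{proof}

\end{document}
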